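\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Pt}{\widetilde{\mathbb{P}}}
\newcommand{\Et}{\widetilde{\mathbb{E}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Limits of Acceleration for Convex Composite Optimization\\ with a Logarithmically-Homogeneous Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
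\maketitle

\begin{abstract}
Consider the problem of minimizing $f(\A x)$ over a compact convex set $\X$, where $f$ is a $\theta$-logarithmically-homogeneous self-concordant barrier. Zhao and Freund showed that the Frank-Wolfe method solves it to accuracy $\varepsilon$ in essentially $O(\theta^2/\varepsilon)$ iterations, whatever $\A$ and $\X$ may be. In smooth optimization a $1/\varepsilon$ bound is the price of avoiding projections, and accelerated methods need only $O(1/\sqrt{\varepsilon})$ gradients. We prove that no such improvement exists here. Every method that accesses $\A$ through products with $\A$ and $\A^*$ needs $\Omega(\theta^2/\varepsilon)$ rounds of products. This holds even if the method is randomized, knows $f$ and $\X$ completely, has unlimited computing power, and makes polynomially many products in each round. The Frank-Wolfe method is therefore optimal among all first-order methods, in both $\theta$ and $\varepsilon$. We also prove that regularized Poisson inverse problems cannot be accelerated in general: for a Poisson likelihood over a network-flow polytope, no deterministic first-order method improves on the $1/k$ rate of the EM algorithm by more than a logarithmic factor. All of our instances have polynomial dimension.
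\end{abstract}

\section{Introduction}

We determine how fast a first-order method can solve the composite problem
\begin{equation}\label{P}
(P):\qquad F^*:=\min_{x\in\R^n}\;[F(x):=f(\A x)+h(x)]\ ,
\end{equation}
in which $f$ is a $\theta$-logarithmically-homogeneous self-concordant barrier, $\A$ is a linear operator, and $h$ is a closed convex function with compact domain $\X$. Zhao and Freund~\cite{ZF} identified this class as the structure behind Khachiyan's analysis of $D$-optimal design~\cite{Kha}. When $h$ is the indicator function of $\X$, they proved that the Frank-Wolfe method reaches accuracy $\varepsilon$ within
\begin{equation}\label{ZFbound}
O\big((\delta_0+\theta)\ln(1+\delta_0)+\theta^2/\varepsilon\big)
\end{equation}
iterations, where $\delta_0$ is the initial optimality gap. No Lipschitz constant, condition number, diameter or dimension appears in this bound.

Is the rate in \eqref{ZFbound} a feature of the problem, or only of the method? Smooth optimization suggests the latter. There, methods that see $\X$ only through linear minimization need $\Omega(1/\varepsilon)$ steps~\cite{Jaggi,Lan}, but those bounds work by hiding the feasible region. With more work on $\X$ between gradient evaluations, $O(1/\sqrt\varepsilon)$ gradients suffice in the Euclidean setting~\cite{LanZhou}. One would like an accelerated counterpart of \eqref{ZFbound} that is likewise free of the data.

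Much of the effort in this direction has concerned Poisson likelihoods. Bregman gradient methods converge at rate $1/k$ on these problems~\cite{BBT,LFN}. So does the EM algorithm, with a much smaller constant~\cite{CT,Zhao}, also in the presence of a convex regularizer~\cite{MBM}. Accelerated Bregman methods~\cite{HRX,Scieur} attain $1/k^2$ provided that certain quantities observed along the run stay bounded.

The known obstructions do not settle the matter. Dragomir et al.~\cite{Drag} and Aguirre and Ostrovskii~\cite{AO} rule out acceleration for classes of relatively smooth functions, which are far larger than the class of Poisson likelihoods. Guzm\'an and Nemirovski~\cite{GN} show that the Frank-Wolfe method is nearly optimal for general smooth functions on a cube; see~\cite{DG} for randomized and parallel methods. Their functions are smoothed maxima, whose curvature switches on abruptly, and this is the behavior that self-concordance restricts. In $(P)$, moreover, the function $f$ is known and only a linear operator is hidden.

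We show that $(P)$ nevertheless cannot be accelerated. The obstruction is the geometry of $\X$, and it persists when $\X$ is known in full.

We recall the definition of the barriers in question~\cite{NN}. Let $\K$ be a closed, convex, pointed cone with nonempty interior. We write $f\in\cB_\theta(\K)$ if $f$ is strictly convex and three times differentiable on $\operatorname{int}\K$, tends to $+\infty$ at the boundary of $\K$, and satisfies
\[
|D^3f(u)[z,z,z]|\le 2\,(D^2f(u)[z,z])^{3/2}\qquad\text{and}\qquad f(tu)=f(u)-\theta\ln t
\]
for all $u\in\operatorname{int}\K$, all directions $z$ and all $t>0$.

\subsection{Applications}

Besides the class $(P)$ as a whole, our bounds apply to the following problems.

\medskip\noindent{\em 1.\ Regularized Poisson inverse problems.} Here $f(u)=-\sum_j\ln u_j$, the matrix $\A$ is nonnegative, and $h$ encodes prior information. Emission tomography, image de-blurring and constrained log-optimal investment have this form. Theorem~\ref{thm:poisson} shows that no deterministic, data-independent accelerated guarantee can hold for all convex $h$.

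\medskip\noindent{\em 2.\ $D$-optimal design with side constraints.} Here $f(U)=-\ln\det U$ and $\A x=\sum_i x_iM_i$, with information matrices $M_i\succeq0$ of arbitrary rank. Diagonal matrices $M_i$ give back the previous problem, so the same conclusion holds.

\medskip\noindent{\em 3.\ Constrained least squares.} The affine-invariant analysis of the Frank-Wolfe method gives the rate $O(C/k)$, where $C$ is the curvature constant~\cite{Jaggi}. Corollary~\ref{cor:ls} shows that this cannot be improved in terms of $C$ even for quadratics, and even if projections onto $\X$ are free.

\subsection{Contributions}

\begin{enumerate}
\item We prove that every randomized first-order method for $(P)$ has error $\Omega(\min\{\theta,\theta^2/k\})$ after $k$ rounds on some instance (Theorem~\ref{thm:main}). Together with \eqref{ZFbound}, this determines the first-order complexity of the class up to an absolute constant factor for all $\varepsilon=O(\theta/\ln\theta)$. To our knowledge it is the first lower bound for this class that allows unrestricted access to $h$.
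\item We prove that for Poisson likelihoods over a flow polytope, every deterministic first-order method has error $\Omega(\theta/k)$ on some instance (Theorem~\ref{thm:poisson}). The EM algorithm has error $O(\theta\ln k/k)$ on these instances, so it is optimal up to a logarithmic factor.
\end{enumerate}

\subsection{Outline and Notation}

\noindent{\bf Outline.} Section~\ref{sec:main} describes the oracle model and proves the general lower bound. Section~\ref{sec:poisson} treats Poisson likelihoods. Three auxiliary results are proved in the appendices.

\medskip\noindent{\bf Notation.} We write $[n]:=\{1,\dots,n\}$, $e$ for the vector of ones, and $e_j$ for a coordinate vector. The norm $\|\cdot\|$ is Euclidean for vectors and Frobenius for matrices, and $\ip{\cdot}{\cdot}$ is the corresponding inner product. As in~\cite{ZF}, $\omega^*(s):=s-\ln(1+s)$ for $s>-1$. This function is convex, nonnegative, and increasing on $[0,\infty)$, and it satisfies
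\begin{equation}\label{omega}
\omega^*(s)\le s^2\quad(s\ge-\tfrac12)\ ,\qquad\quad \tfrac14\min\{s,s^2\}\le\omega^*(s)\le s\quad(s\ge0)\ .
\end{equation}

\section{A lower bound for all first-order methods when $f$ is a $\theta$-logarithmically-homogeneous self-concordant barrier}\label{sec:main}

A \emph{first-order method} is given complete descriptions of $f$ and $h$ and may compute with them at no cost. It learns about $\A$ in \emph{rounds}. In a round it chooses up to $Q$ vectors $x$ and up to $Q$ vectors $y$, and receives the exact products $\A x$ and $\A^*y$. We call these right and left queries. The vectors are arbitrary measurable functions of the earlier answers and, for a randomized method, of a random seed. After $k$ rounds the method returns a point $\hat x\in\X$.

Two rounds suffice to evaluate $F$, the gradient of $f\circ\A$, and a Hessian-vector product. The model therefore contains accelerated and Bregman proximal methods with any prox function chosen from $f$ and $h$, as well as primal-dual, cutting-plane, quasi-Newton and Newton-CG methods.

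Let $\mathcal C(\theta)$ be the class of instances of $(P)$ in which $f\in\cB_\theta(\K)$, $h$ is the indicator function of a polytope $\X$ with $\A(\X)\subseteq\operatorname{int}\K$, and $F(x)-F^*\le\theta$ for all $x\in\X$. The last condition ensures that a poor starting point is not the source of difficulty.

\subsection{Complexity bounds}

\begin{theorem}\label{thm:main}
Let $\theta\ge2$, and let $k,Q\ge1$ be integers. There are a barrier $f\in\cB_\theta(\K)$ and a polytope $\X$, in spaces of dimension polynomial in $\theta$, $k$ and $Q$, with the following property. For every randomized first-order method that uses $k$ rounds, there is an operator $\A$ such that the instance belongs to $\mathcal C(\theta)$ and, with probability at least $3/4$,
\begin{equation}\label{mainbound}
F(\hat x)-F^*\ \ge\ 2^{-22}\min\left\{\theta,\ \frac{\theta^2}{k+1}\right\}.
\end{equation}
\end{theorem}

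The same construction gives a result for least squares.

\begin{corollary}\label{cor:ls}
For all $k,Q\ge1$ there is a polytope $\X$, of dimension polynomial in $k$ and $Q$, with the following property. For every randomized method that uses $k$ rounds of products with $W$ and $W^\top$, there is a matrix $W$ with curvature constant $\max_{x,x'\in\X}\|W(x-x')\|^2\le4$ such that, with probability at least $3/4$,
\[
\tfrac12\|W\hat x\|^2-\min_{x\in\X}\tfrac12\|Wx\|^2\ \ge\ \frac{3}{32(k+1)}\ .
\]
\end{corollary}

\begin{remark}[Discussion of the complexity bound]
A Frank-Wolfe iteration costs two rounds with $Q=1$, and $\delta_0\le\theta$ on $\mathcal C(\theta)$. By \eqref{ZFbound}, $O(\theta\ln\theta+\theta^2/\varepsilon)$ rounds suffice for accuracy $\varepsilon$. By Theorem~\ref{thm:main}, if $\varepsilon<2^{-22}\theta$, then any method that succeeds with probability above $1/4$ needs $k+1\ge2^{-22}\theta^2/\varepsilon$. Hence the first-order complexity of $\mathcal C(\theta)$ is
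\[
\Theta(\theta^2/\varepsilon)\qquad\text{for all }\ 0<\varepsilon\le2^{-23}\theta/\ln\theta\ .
\]
Projections, randomization and polynomial parallelism together gain at most a constant factor over the Frank-Wolfe method. We have not tried to optimize the constants or the dimension.
\end{remark}

\begin{remark}[Comparison with earlier lower bounds]
Lower bounds for linear minimization oracles~\cite{Jaggi,Lan,GL} count how many vertices or directions must be discovered, and they disappear when $\X$ is known. Here $\X$ is known, so the cost must come from $\A$ alone. Lower bounds in matrix-vector models are available for linear equations and Euclidean saddle problems~\cite{Nem92,OX}, and for matrix games and packing linear programs~\cite{KS,DK}. Those concern balls, simplices and orthants. To our knowledge none of them gives a $1/k$ bound for a least-squares or self-concordant objective.
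\end{remark}

\begin{remark}[Sources of the construction]
We use a chain that can be uncovered only one link at a time, as in~\cite{NY}. Hiding a low-rank matrix in Gaussian noise, and analyzing adaptive queries by truncated likelihood ratios, follows Simchowitz, El Alaoui and Recht~\cite{SER}. Trees are the classical obstruction to uniformly convex renormings~\cite{Pisier}, and thus to good prox functions. The new elements are a tree-shaped polytope of polynomial dimension on which the noise is harmless, and a barrier that converts the tree into the factor $\theta^2$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}

The core of the proof is a statement in linear algebra, which we prove in Section~\ref{sec:core}. It provides a matrix that maps each vertex of $\X$ close to a coordinate vector or to $0$. Some vertex is mapped close to $0$, but a first-order method can do little better than to average $T$ coordinate vectors.

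\begin{prop}\label{prop:core}
Let $T\ge2$ and $Q\ge1$ be integers, and let $0<\rho\le1/(2T)$. There are integers $m,n$, polynomial in $T$, $Q$ and $1/\rho$, and a polytope $\X\subset\R^n$ on which the first coordinate $x_0$ equals $1$, with the following property. For every randomized method that makes $T-1$ rounds of queries to an $m\times n$ matrix and returns $\hat x\in\X$, there are a matrix $W$ and a set $J$ of $T$ row indices such that:
\begin{enumerate}[label=(\alph*)]
\item for every vertex $x$ of $\X$, the vector $Wx$ is within distance $\rho$ of $\{0,e_1,\dots,e_m\}$;
\item $\|Wx^\circ\|\le\rho$ for some $x^\circ\in\X$;
\item $\sum_{j\in J}(W\hat x)_j\ge1/2$ with probability at least $3/4$.
\end{enumerate}
\end{prop}

To obtain the factor $\theta^2$ we need a barrier whose parameter is $O(\theta)$ and whose domain has arbitrarily many orthogonal directions of local length of order $\theta$.

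\begin{lemma}\label{lem:barrier}
Let $r\ge1$, let $\Omega(w):=\sum_{j=1}^m\omega^*(w_j)$, and let $\mathcal D:=\{w\in\R^m:w>-e,\ \Omega(w)<r\}$. Let $\K$ be the closure of $\{(w,t):t>0,\ w/t\in\mathcal D\}$. Then, for every $m$,
\[
f(w,t):=-1600\,r\ln\big(r-\Omega(w/t)\big)-3200\,r\ln t
\]
belongs to $\cB_{3200r}(\K)$.
\end{lemma}
\begin{proof} See Appendix~\ref{app:barrier}. \end{proof}

Set $T:=k+1$. We first prove Corollary~\ref{cor:ls}. Apply Proposition~\ref{prop:core} with $\rho:=1/(4T)$. By (a), the diameter of $W(\X)$ is at most $\sqrt2+2\rho\le2$. The event in (c) implies $\|W\hat x\|^2\ge1/(4T)$ by the Cauchy-Schwarz inequality, while (b) gives $\|Wx^\circ\|^2\le1/(16T^2)$. The corollary follows.

Next we prove the theorem for $2\le\theta<3200$, with the same $\rho$. Take $f(w,t):=-\frac\theta2\ln(t^2-\|w\|^2)$ on the Lorentz cone, and $\A x:=(Wx/2,\,x_0)$. A query to $\A$ or $\A^*$ is answered by one query to $W$ or $W^\top$, so Proposition~\ref{prop:core} applies. By (a), $\|Wx/2\|^2\le1/2$ on $\X$. Since
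\begin{equation}\label{log}
s\le-\ln(1-s)\le2s\qquad(0\le s\le\tfrac12)\ ,
\end{equation}
we have $\frac\theta8\|Wx\|^2\le F(x)\le\frac\theta4\|Wx\|^2\le\theta$ on $\X$. So the instance is in $\mathcal C(\theta)$, and on the event in (c),
\[
F(\hat x)-F^*\ge\frac{\theta}{32T}-\frac{\theta}{64T^2}\ge\frac{\theta}{64T}\ge 2^{-22}\,\frac{\theta^2}{T}\ .
\]

Finally let $\theta\ge3200$. Put $r:=\theta/3200$, $\lambda:=r/4$ and $\rho:=1/(\theta T)$. Then $\lambda\ge1/4$ and $\lambda\rho=1/(12800T)$. Take $f$ from Lemma~\ref{lem:barrier}, and let $\A x:=(\lambda Wx,\,x_0)$ with $W$ from Proposition~\ref{prop:core}. At a vertex $x$ of $\X$, property (a) and \eqref{omega} give $\lambda Wx>-e$ and
\[
\Omega(\lambda Wx)\le\lambda+\lambda\rho+\lambda^2\rho^2\le2\lambda=r/2\ .
\]
By convexity both bounds hold on all of $\X$, so $\A(\X)\subseteq\operatorname{int}\K$. With $F_0:=-1600\,r\ln r$, \eqref{log} gives
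\begin{equation}\label{sandwich}
1600\,\Omega(\lambda Wx)\ \le\ F(x)-F_0\ \le\ 3200\,\Omega(\lambda Wx)\ \le\ \theta/2\qquad(x\in\X)\ .
\end{equation}
Hence the instance is in $\mathcal C(\theta)$. On the event in (c), we keep only the terms $j\in J$ of $\Omega$ and use Jensen's inequality and \eqref{omega}:
\[
\Omega(\lambda W\hat x)\ \ge\ T\,\omega^*\!\Big(\frac{\lambda}{2T}\Big)\ \ge\ \mu:=\min\Big\{\frac\lambda8,\ \frac{\lambda^2}{16T}\Big\}\ \ge\ \frac1{256T}\ .
\]
By (b) and \eqref{omega}, $\Omega(\lambda Wx^\circ)\le\lambda^2\rho^2\le\mu/4$. Therefore \eqref{sandwich} yields
\[
F(\hat x)-F^*\ \ge\ 800\mu\ =\ \min\Big\{\frac{\theta}{128},\ \frac{\theta^2}{3276800\,T}\Big\}\ ,
\]
which implies \eqref{mainbound}. \qed

\subsection{Proof of Proposition \ref{prop:core}}\label{sec:core}

\noindent{\bf Parameters.} Define
\begin{gather*}
\Lambda:=\frac{2^{18}QT^7}{\rho^2}\ ,\qquad N:=\lceil5\Lambda\rceil\ ,\qquad B:=\lceil e^{2\Lambda}\rceil\ ,\qquad \sigma:=\frac{\rho}{6T\sqrt N}\ ,\\
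a:=\frac{\sigma^2}{4T^2}\ ,\qquad b:=\frac{\Lambda\sigma^2}{4T}\ ,\qquad \eta:=\frac{a}{2QT}\ .
\end{gather*}
Then $a=\rho^2/(144T^4N)$, $Nb=\Lambda\rho^2/(144T^3)$ and $\eta=\rho^2/(288QT^5N)$. Substitution gives
\begin{gather}
Nb\ge1024\,QT^4\ ,\qquad 512\,QT^4/a\le\Lambda TN\le6\Lambda^3\le e^{\Lambda-1}\ ,\label{par1}\\
\Lambda\eta\le\tfrac12\ ,\qquad 2\eta\sqrt T\le\tfrac\rho2\ ,\qquad 2Ta\le\tfrac1{16}\ ,\qquad N\ge2\ln B+5\ .\label{par2}
\end{gather}

\noindent{\bf The polytope.} Let $d:=\lceil5T\ln B/\eta^2\rceil$. There are $B^T$ unit vectors in $\R^d$ whose pairwise inner products are at most $\eta$ in absolute value. Indeed, for independent random sign vectors scaled by $d^{-1/2}$, Hoeffding's inequality bounds the probability of failure by $B^{2T}e^{-d\eta^2/2}<1$.

Consider the $B$-ary tree of depth $T$, whose nodes at depth $t$ are the strings in $[B]^t$. At each depth, assign distinct vectors $g_\nu$ from this family to the nodes $\nu$. For a path $\pi\in[B]^T$, write $\pi|t$ for its prefix of length $t$, and set
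\[
x^\pi:=(1,g_{\pi|1},\dots,g_{\pi|T})\in\R^n\ ,\qquad n:=1+Td\ ,\qquad \X:=\operatorname{conv}\{x^\pi:\pi\in[B]^T\}\ .
\]
We regard $\R^n$ as a sum of blocks numbered $0,\dots,T$. Every $x\in\X$ has $\|x\|\le\sqrt{2T}$.

\medskip\noindent{\bf The random matrix.} Let $m:=TN$, and divide the rows into $T$ blocks of size $N$. Draw the following independently:
\begin{itemize}
\item a uniformly random path $\pi$;
\item for each $t\in[T]$, a uniformly random coordinate vector $u_t\in\R^m$ from row block $t$;
\item an $m\times n$ matrix $G$ of independent standard Gaussian entries.
\end{itemize}
Let $\beta_t\in\R^n$ agree with $x^\pi$ in block $t$ and vanish elsewhere. Thus $\ip{\beta_0}{x}=x_0$ and $\|\beta_t\|=1$. Put $u_0:=u_{T+1}:=0$, and define
\begin{equation}\label{W}
W:=\sum_{t=1}^Tu_t(\beta_{t-1}-\beta_t)^\top+\sigma G=\sum_{t=0}^T(u_{t+1}-u_t)\beta_t^\top+\sigma G\ .
\end{equation}
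Let $J$ be the set of rows selected by $u_1,\dots,u_T$.

\medskip\noindent{\bf Properties (a) and (b).} For fixed $x$, Gaussian concentration shows that $\|Gx\|>2\sqrt m\,\|x\|$ has probability at most $e^{-m/2}$. By \eqref{par2}, $B^Te^{-m/2}\le e^{-5T/2}\le1/8$. Taking a union bound over the paths and using convexity, we obtain with probability at least $7/8$
\begin{equation}\label{noise}
\|\sigma Gx\|\le2\sigma\sqrt{TN}\sqrt{2T}\le\rho/2\qquad\text{for all }x\in\X\ .
\end{equation}
For any path $\pi'$, the number $\ip{\beta_t}{x^{\pi'}}$ equals $1$ if $\pi'|t=\pi|t$, and lies in $[-\eta,\eta]$ otherwise. Hence $(W-\sigma G)x^{\pi'}$ is within $2\eta\sqrt T\le\rho/2$ of $u_t$ when $\pi'$ first leaves $\pi$ at depth $t$, and it is $0$ when $\pi'=\pi$. So \eqref{noise} implies (a), and it implies (b) with $x^\circ=x^\pi$.

\medskip\noindent{\bf One level per round.} Fix the random seed, so that the method is deterministic. We may assume that it is defined for all possible answers. Treat the output $\hat x$ as the only query of round $T$. Let $S_q$ and $R_q$ be the orthogonal projectors onto the spans of the right and left queries of rounds $1,\dots,q$, respectively, with $S_0=0$ and $R_0=0$. Their ranks are at most $QT$. For $0\le q\le T$ define the event
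\[
\cG_q:\qquad \|S_q\beta_t\|^2\le a\ \ \text{for }q\le t\le T\ ,\qquad\text{and}\qquad\|R_qu_t\|^2\le b\ \ \text{for }q<t\le T\ .
\]
It says that the first $q$ rounds have barely touched the levels from $q$ onward. The event $\cG_0$ always holds.

\begin{lemma}\label{lem:level}
For each $q\in[T]$, $\Prob(\cG_{q-1}\setminus\cG_q)\le1/(8T)$.
\end{lemma}

The proof uses the following form of the Gaussian change of measure.

\begin{lemma}\label{lem:lr}
Fix a matrix $M_0$ and a deterministic method. Let $\tau$ be the transcript of its first $\ell$ rounds, let $S$ and $R$ be the projectors onto the spans of its right and left queries in those rounds, and let $\Et$ denote expectation when it is run on $M_0+\sigma G$. For every fixed matrix $M$, the law of $\tau$ under $M_0+M+\sigma G$ has a density $L_M(\tau)$ with respect to its law under $M_0+\sigma G$. Moreover, let $M,M'$ be fixed, and let $\mathcal H$ be a set of transcripts on which
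\[
\ip{RM}{RM'}+\|MS\|\,\|M'S\|\le\gamma\sigma^2\ .
\]
Then $\Et[L_ML_{M'}1_{\mathcal H}]\le e^\gamma$.
\end{lemma}
\begin{proof} See Appendix~\ref{app:lr}. \end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:level}]
Condition throughout on $\pi|(q-1)$ and on $u_1,\dots,u_q$. Let $u$ denote the list $(u_{q+1},\dots,u_T)$. By \eqref{W}, $W=M_0+M+\sigma G$, where
\[
M_0:=\sum_{t<q}(u_{t+1}-u_t)\beta_t^\top\quad\text{is fixed, and}\qquad M=M(u,\pi):=\sum_{t\ge q}(u_{t+1}-u_t)\beta_t^\top\ .
\]
Let $\tau$ be the transcript of the first $q-1$ rounds. It determines the queries of round $q$, and hence $S_q$ and $R_q$. Let $\Pt$ be the law of $(\tau,u,\pi)$ when the method is run on $M_0+\sigma G$ instead of $W$. Under $\Pt$ the three components are independent. Let $\chi(\tau,u,\pi)$ be the indicator of $\cG_{q-1}$, and put $Z_{u,\pi}(\tau):=L_{M(u,\pi)}(\tau)\,\chi(\tau,u,\pi)$. For every event $\mathcal E$ determined by $(\tau,u,\pi)$,
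\begin{equation}\label{change}
\Prob(\cG_{q-1}\cap\mathcal E)=\Et[Z_{u,\pi}1_{\mathcal E}]\ .
\end{equation}
The complement of $\cG_q$ is the union of
\[
\mathcal E_{\rm R}:=\{\|S_q\beta_t\|^2>a\text{ for some }t\ge q\}\quad\text{and}\quad \mathcal E_{\rm L}:=\{\|R_qu_t\|^2>b\text{ for some }t>q\}\ .
\]

\emph{Probabilities under $\Pt$.} For $t>q$ we have $\Et\|R_qu_t\|^2\le QT/N$. Markov's inequality and \eqref{par1} give
\begin{equation}\label{EL}
\Pt(\mathcal E_{\rm L})\le\frac{QT^2}{Nb}\le\frac1{1024\,T^2}\ .
\end{equation}
Next fix $\tau$ and $t\ge q$. Suppose that $p$ nodes of depth $t$ have vectors $g$, placed in block $t$, with $\|S_qg\|^2>a$. The Gram matrix of these vectors has spectral norm at most $1+p\eta$. Hence
\[
pa\le\operatorname{tr}\Big(S_q\sum gg^\top\Big)\le QT(1+p\eta)=QT+pa/2\ ,
\]
so $p\le2QT/a$. Since $\beta_t$ is uniform over at least $B$ nodes, \eqref{par1} gives
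\begin{equation}\label{ER}
\Pt(\mathcal E_{\rm R})\le\frac{2QT^2}{aB}\le\frac{e^{-\Lambda-1}}{256\,T^2}\ .
\end{equation}

\emph{Second moments.} Fix $u$ and two paths $\pi,\pi'$ with the given prefix. Let $M,M'$ be their matrices and $\beta_t,\beta'_t$ their vectors. Consider a transcript with $\chi(\tau,u,\pi)=\chi(\tau,u,\pi')=1$, and write $S:=S_{q-1}$ and $R:=R_{q-1}$. Then
\[
\|MS\|\le\sum_{t\ge q}\sqrt2\,\|S\beta_t\|\le T\sqrt{2a}\ ,
\]
and the same bound holds for $M'$. Thus $\|MS\|\,\|M'S\|\le2T^2a=\sigma^2/2$. Vectors of different depths lie in different blocks, so
\[
\ip{RM}{RM'}=\sum_{t\ge q}\|R(u_{t+1}-u_t)\|^2\ip{\beta_t}{\beta'_t}\le4Tb\,\max_{t\ge q}|\ip{\beta_t}{\beta'_t}|=\Lambda\sigma^2\max_{t\ge q}|\ip{\beta_t}{\beta'_t}|\ .
\]
The maximum is at most $1$. If $\pi|q\ne\pi'|q$, then the two paths differ at every depth $t\ge q$, and the maximum is at most $\eta\le1/(2\Lambda)$. Lemma~\ref{lem:lr} therefore gives, with the expectation taken over $\tau$ only,
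\begin{equation}\label{second}
\Et_\tau[Z_{u,\pi}Z_{u,\pi'}]\le\begin{cases}e^{\Lambda+1}&\text{always},\\ e^{1}&\text{if }\pi|q\ne\pi'|q\ .\end{cases}
\end{equation}

\emph{Conclusion.} By \eqref{change}, the Cauchy-Schwarz inequality, \eqref{ER}, and \eqref{second} with $\pi'=\pi$,
\[
\Prob(\cG_{q-1}\cap\mathcal E_{\rm R})\le\big(e^{\Lambda+1}\,\Pt(\mathcal E_{\rm R})\big)^{1/2}\le\frac1{16T}\ .
\]
The event $\mathcal E_{\rm L}$ depends only on $(\tau,u)$, so we may average over $\pi$ before applying the Cauchy-Schwarz inequality. Let $\bar Z_u(\tau)$ be the average of $Z_{u,\pi}(\tau)$ over $\pi$. Two independent paths agree at depth $q$ with probability $1/B$, so \eqref{second} gives $\Et[\bar Z_u^2]\le e^1+e^{\Lambda+1}/B\le4$. By \eqref{EL},
\[
\Prob(\cG_{q-1}\cap\mathcal E_{\rm L})=\Et[\bar Z_u1_{\mathcal E_{\rm L}}]\le\big(4\,\Pt(\mathcal E_{\rm L})\big)^{1/2}\le\frac1{16T}\ .
\]
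Adding the two bounds and removing the conditioning proves the lemma.
\end{proof}

\noindent{\bf Property (c).} By Lemma~\ref{lem:level}, $\cG_T$ has probability at least $7/8$. Since $\hat x$ lies in the range of $S_T$, on $\cG_T$ we have
\[
|\ip{\beta_T}{\hat x}|\le\|S_T\beta_T\|\,\|\hat x\|\le\sqrt{2Ta}\le1/4\ .
\]
If \eqref{noise} holds as well, then the first form of \eqref{W} telescopes:
\[
\sum_{j\in J}(W\hat x)_j\ \ge\ \sum_{t=1}^T\ip{\beta_{t-1}-\beta_t}{\hat x}-\sqrt T\,\frac\rho2\ \ge\ 1-\frac14-\frac14\ =\ \frac12\ .
\]
For every seed, then, \eqref{noise} and this inequality hold together with probability at least $3/4$ over $(\pi,u_1,\dots,u_T,G)$. By Fubini's theorem, some realization satisfies \eqref{noise} and makes the inequality hold with probability at least $3/4$ over the seed. This realization gives $W$ and $J$. The dimensions $m=TN$ and $n=1+Td$ are polynomial because $\ln B\le2\Lambda+1$. \qed

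\section{A Lower Bound for Poisson Likelihoods}\label{sec:poisson}

The barrier and the polytope in Theorem~\ref{thm:main} were designed for the purpose, and the polytope has no compact description that we know of. We now show that acceleration also fails for the standard logarithmic barrier and a textbook polytope. Consider
\begin{equation}\label{poisson}
F^*:=\min_{x\in\X}\ \Big[F(x):=-\sum_{j=1}^m\ln(Ax)_j\Big]\ ,
\end{equation}
where $A\ge0$ has no zero row or column, and $\X\subset\R^n_+$ is compact, convex, and contains a positive point. Here $\theta=m$. Integer counts can be encoded by repeating rows, so $\theta$ is the total count, and $(F(x)-F^*)/\theta$ is the error per count.

The EM algorithm for \eqref{poisson} starts from the maximizer $x^0$ of $\sum_i\ln x_i$ over $\X$, and iterates
\begin{equation}\label{EM}
s^k_i:=x^k_i\sum_{j=1}^m\frac{A_{ji}}{(Ax^k)_j}\ ,\qquad x^{k+1}:=\operatorname*{arg\,max}_{x\in\X}\ \sum_{i=1}^ns^k_i\ln x_i\ .
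\end{equation}
Each iteration costs two rounds with $Q=1$. The following guarantee is a consequence of the theory of Csisz\'ar and Tusn\'ady~\cite{CT}; see also~\cite{Zhao,MBM}. We include a proof in Appendix~\ref{app:em}.

\begin{prop}\label{prop:em}
The iterates \eqref{EM} satisfy $F(x^k)-F^*\le\theta\ln(n)/k$ for all $k\ge1$.
\end{prop}

For integers $T$ and $B$, consider the network with a source $v_0$ in layer $0$, with $B$ nodes in each of the layers $1,\dots,T$, and with all arcs from each layer to the next. Let $\X_{T,B}$ be the polytope of nonnegative unit flows from $v_0$ to layer $T$. Linear minimization over $\X_{T,B}$ is a shortest-path problem.

\begin{theorem}\label{thm:poisson}
Let $k\ge1$, $T:=k+1$ and $\theta=m:=2T^3$, and let $\X:=\X_{T,B}$ with $B:=1200\,T^3$, so that $n=O(k^7)$. For every deterministic first-order method that uses $k$ rounds with $Q=1$, there is a matrix $A\ge0$ with no zero row or column for which the output satisfies
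\[
F(\hat x)-F^*\ \ge\ \frac{\theta}{560\,(k+1)}\ .
\]
\end{theorem}

\begin{remark}[Optimality of EM]
On these instances $\ln n=O(\ln(k+1))$, so Proposition~\ref{prop:em} matches Theorem~\ref{thm:poisson} up to a logarithmic factor. In particular, for any $c>0$, no deterministic method can guarantee an error per count of $\mathrm{polylog}(m,n)/k^{1+c}$ for all $A$ and $\X$. Our matrices make $\sum_j(Ax)_j$ constant on $\X$, so $F$ is the full Poisson negative log-likelihood up to a constant.
\end{remark}

\begin{remark}[Scope]
Theorem~\ref{thm:poisson} does not exclude acceleration for a particular $h$, such as the indicator of a simplex or total variation. It shows that any such result must use special properties of $h$. Unlike Theorem~\ref{thm:main}, it covers deterministic methods only. The Gaussian noise of Section~\ref{sec:core} does not hide the signal when $A$ must be nonnegative, and we do not know whether randomization helps for \eqref{poisson}.
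\end{remark}

We prove the theorem with a resisting oracle in the style of~\cite{Nem92}. The usual device is to rotate the undiscovered part of the matrix away from the past queries. This would destroy nonnegativity, and the next two lemmas take its place.

\begin{lemma}\label{lem:row}
Given at most $T-1$ vectors in $\R^{2T^2}$, there is $\alpha\in[-1,T-1]^{2T^2}$ that is orthogonal to all of them and to $e$, and that has at least $T$ entries equal to $T-1$. Moreover $\|\alpha\|^2\le2T^3$.
\end{lemma}
\begin{proof}
The vectors in the box that satisfy the orthogonality conditions form a polytope containing $0$. Let $\alpha$ be a vertex of it. At most $T$ entries of $\alpha$ lie strictly between $-1$ and $T-1$. If $p$ entries equal $T-1$, then $2T^2=\sum_j(\alpha_j+1)\le pT+T^2$, so $p\ge T$. Summing the inequalities $(\alpha_j+1)(T-1-\alpha_j)\ge0$ gives $\|\alpha\|^2\le2T^2(T-1)$.
\end{proof}

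\begin{lemma}\label{lem:col}
Let $c_1,\dots,c_B$ be $0/1$ vectors with disjoint supports, let $z^1,\dots,z^s$ be arbitrary vectors with $s\le T$, and let $\eta>0$. For all but at most $T/\eta^2$ indices $v\in[B]$, there is a vector $\hat c_v$ orthogonal to $z^1,\dots,z^s$ with $\|\hat c_v-c_v\|_\infty\le\eta$.
\end{lemma}
\begin{proof}
Let $p^i:=(\ip{c_w}{z^i})_{w\in[B]}$, and let $\Pi$ be the orthogonal projector of $\R^B$ onto the span of $p^1,\dots,p^s$. Put $\hat c_v:=c_v-\sum_w\Pi_{vw}c_w$. Then $\ip{\hat c_v}{z^i}=p^i_v-(\Pi p^i)_v=0$. Since the supports are disjoint, $\|\hat c_v-c_v\|_\infty\le\max_w|\Pi_{vw}|\le\sqrt{\Pi_{vv}}$. Since $\operatorname{tr}\Pi\le T$, at most $T/\eta^2$ indices have $\Pi_{vv}>\eta^2$.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:poisson}.} Let $\eta:=1/(24T)$, so that $T/\eta^2=576\,T^3$. Write $x=(x_1,\dots,x_T)$, where $x_t$ lists the arcs entering layer $t$. Then $\ip{e}{x_t}=1$ on $\X$. Divide the rows into $T$ blocks of size $2T^2$, and write $y=(y_1,\dots,y_T)$ accordingly. The matrix $A$ will be block diagonal, with blocks
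\[
A_t:=ee^\top+\tfrac12\alpha_t\beta_t^\top\qquad(t\in[T])\ .
\]
For a node $v$, let $\mathrm{out}(v)$ be the indicator vector of the arcs leaving $v$. Let $\mathrm{arc}(v,v')$ be the indicator vector of a single arc.

\medskip\noindent{\bf The oracle.} Let $(x^q,y^q)$ be the queries of round $q$. We fix $\alpha_t$, $\beta_t$ and a node $v_t$ of layer $t$ after seeing the queries of round $t$ when $t<T$, and after seeing the output $\hat x$ when $t=T$. Start with $o_1:=\mathrm{out}(v_0)=e$. At step $t$, choose $v_t$ so that the following two conditions hold.
\begin{enumerate}[label=(\roman*)]
\item Some vector $c_t$ is orthogonal to $x_t^1,\dots,x_t^{t-1}$ and satisfies $\|c_t-\mathrm{arc}(v_{t-1},v_t)\|_\infty\le\eta$.
\item If $t<T$, some vector $o_{t+1}$ is orthogonal to $x_{t+1}^1,\dots,x_{t+1}^t$ and satisfies $\|o_{t+1}-\mathrm{out}(v_t)\|_\infty\le\eta$. If $t=T$, the flow of $\hat x$ on the arc $(v_{T-1},v_T)$ is at most $1/4$.
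\end{enumerate}
By Lemma~\ref{lem:col}, each orthogonality condition excludes at most $576\,T^3$ nodes. The condition on $\hat x$ excludes at most three. So a valid choice exists. Put $\beta_t:=o_t-c_t$, and let $\alpha_t$ be given by Lemma~\ref{lem:row} for the vectors $y_t^1,\dots,y_t^{t-1}$.

By construction $\ip{\beta_t}{x_t^q}=0$ and $\ip{\alpha_t}{y_t^q}=0$ whenever $q<t$. In round $q$ the blocks $t\le q$ are already fixed, and the blocks $t>q$ act on the queries as $ee^\top$ does. Hence the oracle can answer each round, and all its answers agree with the final matrix.

The vector $\beta_t$ is within $2\eta$, in every entry, of the $0/1$ vector $\mathrm{out}(v_{t-1})-\mathrm{arc}(v_{t-1},v_t)$. Therefore every entry of $\alpha_t\beta_t^\top$ is at least $-\max\{1+2\eta,\,2\eta T\}\ge-3/2$, and every entry of $A_t$ is at least $1/4$.

\medskip\noindent{\bf The objective.} For $x\in\X$ put $\xi_t(x):=\ip{\beta_t}{x_t}$. Up to an error of $2\eta$, this is the amount of flow that leaves the path $v_0,v_1,\dots,v_T$ at node $v_{t-1}$. We have $A_tx_t=e+\frac12\xi_t(x)\alpha_t$. Since $\ip{e}{\alpha_t}=0$, it follows that $\sum_j(Ax)_j=m$ and
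\begin{equation}\label{Fflow}
F(x)=\sum_{t=1}^T\sum_{j}\omega^*\big(\tfrac12\alpha_{t,j}\,\xi_t(x)\big)\ .
\end{equation}
Let $x^\circ$ send all flow along the path. Then $|\xi_t(x^\circ)|\le2\eta$, so every argument of $\omega^*$ in \eqref{Fflow} is at most $T\eta\le1/2$ in absolute value. By \eqref{omega} and Lemma~\ref{lem:row},
\[
F^*\le F(x^\circ)\le T\cdot2T^3\eta^2=T^2/288\ .
\]

Now let $z_t$ be the flow of $\hat x$ on the arc $(v_{t-1},v_t)$, and let $z_0:=1$. By flow conservation, the flow out of $v_{t-1}$ is at least $z_{t-1}$. Hence $\xi_t(\hat x)\ge z_{t-1}-z_t-2\eta$, and (ii) gives
\[
\sum_{t=1}^T\xi_t(\hat x)\ge1-z_T-2\eta T\ge\frac12\ .
\]
In each block of \eqref{Fflow}, keep only $T$ rows with $\alpha_{t,j}=T-1$. By Jensen's inequality and $T\ge2$,
\[
F(\hat x)\ge T\sum_{t=1}^T\omega^*\Big(\frac{T-1}2\,\xi_t(\hat x)\Big)\ge T^2\,\omega^*\Big(\frac{T-1}{4T}\Big)\ge T^2\,\omega^*\Big(\frac18\Big)\ge\frac{T^2}{140}\ .
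\]
Thus $F(\hat x)-F^*\ge T^2/140-T^2/288\ge T^2/280=\theta/(560T)$. \qed

\appendix

\section{Proof of Lemma \ref{lem:barrier}}\label{app:barrier}

The function $\Omega$ is nonnegative and satisfies $|D^3\Omega|\le2(D^2\Omega)^{3/2}$ along every direction, because it differs from a logarithmic barrier by a linear function. The set $\mathcal D$ is open, convex and bounded, and $\Omega\to r$ at its boundary. Let $\psi:=-\ln(r-\Omega)$. The following computation is standard (cf.~\cite{Nes}).

Fix $w\in\mathcal D$ and a direction, and let primes denote derivatives in that direction. Put $\Delta:=r-\Omega(w)\in(0,r]$, $p:=\Omega'/\Delta$ and $q:=\Omega''/\Delta\ge0$. Then
\[
\psi'=p\ ,\qquad\psi''=q+p^2\ ,\qquad\psi'''=\Omega'''/\Delta+3pq+2p^3\ .
\]
We have $|\Omega'''|/\Delta\le2\sqrt\Delta\,q^{3/2}\le2\sqrt r\,(\psi'')^{3/2}$. Also $|3pq+2p^3|\le2(q+p^2)^{3/2}$, as one checks by squaring. Since $r\ge1$, it follows that $|\psi'''|\le4\sqrt r\,(\psi'')^{3/2}$. Therefore $\varphi:=4r\psi$ satisfies
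\[
|\varphi'''|\le2(\varphi'')^{3/2}\qquad\text{and}\qquad(\varphi')^2\le4r\,\varphi''\ .
\]
So $\varphi$ is a $\vartheta$-self-concordant barrier for the closure of $\mathcal D$, with $\vartheta=4r$. By~\cite[Proposition~5.1.4]{NN}, if $\varphi$ is a $\vartheta$-self-concordant barrier for a convex body, then $400\,(\varphi(w/t)-2\vartheta\ln t)$ is an $800\vartheta$-logarithmically-homogeneous self-concordant barrier for the closed conic hull of that body. This function is $f$. \qed

\section{Proof of Lemma \ref{lem:lr}}\label{app:lr}

Let $H$ be the matrix being queried. A right query $x$ reveals the inner products $\ip{H}{e_jx^\top}$, and a left query $y$ reveals the inner products $\ip{H}{ye_i^\top}$. Apply Gram-Schmidt to these test matrices in the order in which they occur, discarding dependent ones. This gives orthonormal matrices $E_1,E_2,\dots$, each determined by the earlier observations. The transcript is equivalent to the list of numbers $\ip{H}{E_l}$, whose length is a bounded stopping time.

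Suppose that $H=M_0+M+\sigma G$. By the rotational invariance of $G$, the conditional law of $\ip{H}{E_l}$ given the earlier observations is Gaussian with mean $\ip{M_0+M}{E_l}$ and variance $\sigma^2$. Multiplying the ratios of the conditional densities gives
\[
L_M=\exp\Big(\sigma^{-2}\big[\ip{\Pi M}{H-M_0}-\tfrac12\|\Pi M\|^2\big]\Big)\ ,
\]
where $\Pi$ is the orthogonal projector onto the span of the matrices $E_l$. Consequently
\[
L_ML_{M'}=L_{M+M'}\exp\big(\sigma^{-2}\ip{\Pi M}{\Pi M'}\big)\ .
\]
The orthogonal complement of the span consists of the matrices $Y$ with $YS=0$ and $RY=0$. Hence $\Pi M=RM+(I-R)MS$, and
\[
\ip{\Pi M}{\Pi M'}=\ip{RM}{RM'}+\ip{(I-R)MS}{(I-R)M'S}\le\ip{RM}{RM'}+\|MS\|\,\|M'S\|\ .
\]
The claim follows because $\Et[L_{M+M'}]=1$. \qed

\section{Proof of Proposition \ref{prop:em}}\label{app:em}

All iterates are positive, because $s^k>0$. By Jensen's inequality, $F(x)\le F(x^k)-\sum_is_i^k\ln(x_i/x_i^k)$, so $F(x^k)$ is nonincreasing. Let $x^*$ be optimal, and put $p^k_{ji}:=A_{ji}x^k_i/(Ax^k)_j$. Define $p^*$ and $s^*$ from $x^*$ as $p^k$ and $s^k$ are defined from $x^k$. Then $\sum_is^k_i=\sum_is^*_i=\theta$. With the convention $0\ln0=0$, let
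\[
D_k:=\sum_{j,i}p^*_{ji}\ln\frac{p^*_{ji}}{p^k_{ji}}=\sum_is^*_i\ln\frac{x^*_i}{x^k_i}+F^*-F(x^k)\ .
\]
The log-sum inequality gives $D_k\ge\sum_is_i^*\ln(s_i^*/s_i^k)\ge0$. The optimality condition for $x^{k+1}$ gives $\sum_is^k_ix^*_i/x^{k+1}_i\le\theta$. By Jensen's inequality, this implies
\[
\sum_is^*_i\ln\frac{x_i^*}{x_i^{k+1}}\le\sum_is_i^*\ln\frac{s_i^*}{s_i^k}\le D_k\ .
\]
Hence $F(x^{k+1})-F^*\le D_k-D_{k+1}$. The optimality condition for $x^0$ gives $\sum_ix_i^*/x_i^0\le n$, so $D_0\le\theta\ln n$. Summing over the iterations and using monotonicity completes the proof. \qed

\end{document}
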